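\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\C}{\mathbb C}
\newcommand{\Pj}{\mathbb P}
\newcommand{\Sy}{\mathcal S}

\title{Space of initial values and degree growth of planar polar maps of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Polarisation extends the Kahan--Hirota--Kimura discretisation to homogeneous vector fields of any degree $k+1$. We find the exact degree growth for every nondegenerate planar field and every $k\ge2$. For Hamiltonian fields the singularity is confined after $N=\lcm(2,k)+1$ steps. This gives a space of initial values of dimension $k+1$, and the algebraic entropy is the logarithm of the largest real root of $\lambda^{N+1}-2\lambda^N+2\lambda-1$. For all other nondegenerate fields the entropy is $\log2$. Quartic Hamiltonians are therefore the only integrable cases in this class.
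\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a homogeneous polynomial vector field of degree $k+1$ on $V=\C^2$, with coordinates $(\xi,\eta)$. Let $F$ be the symmetric $(k+1)$-linear map with $F(x,\dots,x)=f(x)$. We study the recurrence
\begin{equation}\label{eq:polar}
x_{n+k}-x_n=kh\,F(x_n,\dots,x_{n+k}),\qquad h\ne0.
\end{equation}
It is linear in $x_n$ and in $x_{n+k}$, so it defines a birational map $\Phi$ of $V^k$, the \emph{polar map} of \cite{CMMOQ}. After rescaling $x$ we may take $kh=1$.

For $k=1$ this is the Kahan--Hirota--Kimura (KHK) discretisation. The field $f=(-2\xi\eta,\,2\eta^2-4\xi^2)$ gives the map with a quartic invariant for which Gubbiotti and Joshi \cite{GJ} built an analytically stable model and proved quadratic degree growth. Here we solve the same problem for all higher degrees of $f$.

Write $[u,v]=\det(u,v)$, and $u\parallel v$ if $[u,v]=0$. We call $f$ \emph{nondegenerate} if $\det Df(a)\neq0$ whenever $a\ne0$ and $f(a)\parallel a$. That is, the Jacobian of $f$ is invertible along each invariant line. The field above is nondegenerate. A field with $\dv f=0$ is the Hamiltonian field of a binary form of degree $k+2$, and it is nondegenerate exactly when this form has no multiple root.

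Let $d_n$ be the degree of the slope $\eta_n/\xi_n$ of $x_n$, as a rational function of the coordinates of $x_0,\dots,x_{k-1}$. The algebraic entropy \cite{BV} is $\lim_{n\to\infty}n^{-1}\log\deg\Phi^n$.

\subsection{Main result}
Modulo a scaling symmetry, $\Phi$ induces a birational map $\varphi$ of a smooth rational variety $X$ of dimension $k+1$ (section \ref{sec:reduction}). It contracts exactly one divisor. We call $\varphi$ \emph{analytically stable} if no iterate sends this divisor into the indeterminacy locus.

\begin{theorem}\label{thm:main}
Let $k\ge2$, let $f$ be nondegenerate, and put $N=\lcm(2,k)+1$.
\begin{enumerate}
\item[(a)] If $\dv f=0$, the singularity of $\varphi$ is confined. Blowing up $N$ subvarieties of codimension two gives a variety $\widetilde X$ on which $\varphi$ is an isomorphism in codimension one.
\item[(b)] If $\dv f\neq0$, the singularity is not confined, and $\varphi$ is analytically stable on $X$.
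\item[(c)] The degrees are given by
\begin{equation}\label{eq:gf}
\sum_{n\ge0}d_ns^n=\frac1{1-s}+\frac{ks^k}{1-s^k}\times
\begin{cases}
\dfrac{1-s^N}{1-2s+2s^N-s^{N+1}},&\dv f=0,\\[3mm]
\dfrac1{1-2s},&\dv f\ne0.
\end{cases}
\end{equation}
In the first case the entropy of $\Phi$ is $\log\lambda_N$, where $\lambda_N$ is the largest real root of $\lambda^{N+1}-2\lambda^N+2\lambda-1$. Here $\lambda_3=1$, and $1<\lambda_N<2$ for $N>3$. In the second case the entropy is $\log2$.
\item[(d)] The degree of every non-constant rational invariant of $\varphi$ is a multiple of $3k$. If $\dv f=0$, the lowest value $3k$ is attained by $I=[x_0,x_1][x_1,x_2]\cdots[x_{k-1},x_k]$.
\end{enumerate}
\end{theorem}

For quartic Hamiltonians, \eqref{eq:gf} gives $d_{2j}=3j^2-j+1$ and $d_{2j+1}=3j^2+j+1$. For sextic Hamiltonians, $\lambda_5=\frac12\bigl(1+\sqrt2+\sqrt{2\sqrt2-1}\bigr)$.

The polar map of an inhomogeneous field is defined by \eqref{eq:polar} with $F$ symmetric and affine in each argument.

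\begin{corollary}\label{cor}
Let $k\geq2$. The polar map of a nondegenerate homogeneous field has zero entropy if and only if the field is the Hamiltonian field of a binary quartic. If an inhomogeneous field of degree $k+1$ has a nondegenerate leading part, then for all but countably many $h$ its polar map has at least the entropy of that part.
\end{corollary}

\subsection{Background}
The case $k=1$ is well understood. Carstea and Takenawa \cite{CT} studied the rational surfaces of the discrete reduced Nahm systems, one of which is the map of \cite{GJ}. Zander \cite{Z} classified the degree growth for quadratic fields with an integral $\ell_1^{\gamma_1}\ell_2^{\gamma_2}\ell_3^{\gamma_3}$, where the $\ell_i$ are linear forms. The growth is quadratic only for $\gamma=(1,1,1)$, $(1,1,2)$ and $(1,2,3)$. These results rest on the theory of surface maps \cite{DF,BK}, which does not apply to $\varphi$ for $k\ge2$.

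Celledoni, McLachlan, McLaren, Owren and Quispel \cite{CMMOQ} introduced the polar map and noted its scaling symmetry. For Hamiltonian fields they found an invariant measure and showed that $[x_n,x_{n+1}]$ is $k$-periodic, so the invariance of $I$ is their result. They also established integrability for planar quartic Hamiltonians. Later work on polarisation \cite{MMQ,S,GS} concerns invariants and measures. We know of no earlier determination of the degree sequences for $k\ge2$.

We borrow three ideas. Degrees are computed by counting common factors, as in \cite{BV}. An orbit of subvarieties of codimension two is blown up, as in \cite{BK3}. Singular orbits are followed on special solutions, as Zander does on invariant lines. For $k\geq2$ the invariant lines are not enough, and we use solutions whose slopes have period $k$ or $k+1$.

\subsection{Outline of the paper}
Section \ref{sec:reduction} relates the polar map to a quadratic Cremona map. Section \ref{sec:space} proves Theorem \ref{thm:main} and Corollary \ref{cor}. Section \ref{sec:conclusion} lists what remains open.

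\section{The relation to a quadratic Cremona map}\label{sec:reduction}

From now on $k\ge2$ and $f$ is nondegenerate. In particular $f(a)\ne0$ for $a\ne0$.

Let $\Sy^m=\operatorname{Sym}^mV$. Each nonzero element of $\Sy^m$ is a product of $m$ vectors, its \emph{factors}. We regard $F$ as a linear map $\Sy^{k+1}\to V$, and define a linear map $M\colon\Sy^k\to\operatorname{End}V$ by $M(Q)u=F(Qu)$. Then $Df(x)=(k+1)M(x^k)$, so $\dv f=0$ if and only if $\tr M\equiv0$.

Put $x_n=c_nv_n$ with scalars $c_n$, and $w_n=1/(c_n\cdots c_{n+k-1})$. Then \eqref{eq:polar} becomes
\begin{equation}\label{eq:red}
w_nv_{n+k}-w_{n+1}v_n=F(v_n\cdots v_{n+k}).
\end{equation}
With $M_n=M(v_n\cdots v_{n+k-1})$, this has the two equivalent forms
\begin{equation}\label{eq:two}
(w_n-M_n)v_{n+k}=w_{n+1}v_n,\qquad (w_{n+1}+M_{n+1})v_n=w_nv_{n+k}.
\end{equation}
Let $X$ be the set of tuples $(v_0,\dots,v_{k-1};w)$ with all $v_j\neq0$, modulo $(v_j,w)\sim(tv_j,tw)$ for each $j$. It is the total space of $\mathcal O(1,\dots,1)$ over $(\Pj^1)^k$. The points $P_n=(v_n,\dots,v_{n+k-1};w_n)$ evolve by
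\[
\varphi(P_0)=\bigl(v_1,\dots,v_{k-1},\adj(w_0-M_0)v_0;\ \det(w_0-M_0)\bigr).
\]
The map $\varphi$ is conjugate to its inverse by reversing the order of the $v_j$ and changing the sign of $w$. The two maps are regular outside
\[
\Sigma_+=\{\adj(w_0-M_0)v_0=0\}\quad\text{and}\quad\Sigma_-=\{\adj(w_0+M_0)v_{k-1}=0\},
\]
respectively. Note that $\adj(w\pm M)=w\pm(\tr M-M)$. If $P_n\notin\Sigma_+$, then \eqref{eq:red} determines $(v_{n+k},w_{n+1})$ up to scale. So any solution of \eqref{eq:red} with nonzero $v_n$ is an orbit of $\varphi$ until it meets $\Sigma_+$.

We shall use the following fact: \emph{a nonzero symmetric multilinear form in $v_1,\dots,v_m$ is either irreducible or a product $\prod_j\theta(v_j)$.} Indeed, its irreducible factors partition the variables, and the partition is invariant under all permutations.

For an irreducible subvariety $Z\subset X$, let $\ord_Z$ be the order of vanishing at its generic point. In codimension two this is the valuation of the exceptional divisor of the blow-up of $Z$.

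\begin{lemma}\label{lem:cremona}
The varieties $\Sigma_\pm$ are irreducible of codimension two, and the equations above generate their ideals. The map $\varphi$ contracts exactly one prime divisor $E_+$, and $\varphi^{-1}$ exactly one prime divisor $E_-$. Moreover
\[
\varphi_*\ord_{E_+}=\ord_{\Sigma_-},\qquad\varphi_*\ord_{\Sigma_+}=\ord_{E_-}.
\]
\end{lemma}

\begin{proof}
The equations of $\Sigma_+$ say that $v_0$ is an eigenvector of $M_0$ and that $w_0$ is the other eigenvalue. So $\Sigma_+$ is a graph over the hypersurface $T=0$ in $(\Pj^1)^k$, where
\[
T(v_0;v_1,\dots,v_{k-1})=[F(v_0^2v_1\cdots v_{k-1}),v_0].
\]
If $f(a)\parallel a$, then $T(a;a,\dots,a,u)=[M(a^k)u,a]$ is a nonzero function of $u$, because $M(a^k)$ is invertible. Hence $T$ is nonzero and has no factor depending on $v_0$ alone. If $T$ were reducible, we would have $k\geq 3$ and $T=\prod_j\theta(v_0,v_j)$. A root $a$ of $\theta(a,a)$ would then satisfy $f(a)\parallel a$ and $T(a;a,\dots,a,u)\equiv0$. So $T$ is irreducible.

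Now work over the function field $\mathbb K$ of the slopes of $v_1,\dots,v_{k-1}$. Then $[v_0:w_0]\mapsto[v_k:w_1]$ is a quadratic birational map of $\Pj^2$. Its base points correspond to the roots of the cubic $T$, so they are distinct and conjugate over $\mathbb K$. Over $\overline{\mathbb K}$ it is therefore the standard Cremona involution up to linear maps. Its three contracted lines are conjugate and form one prime divisor $E_+$. The same holds for the inverse, and the formulas for the valuations follow.

A prime divisor that does not dominate the space of $(v_1,\dots,v_{k-1})$ is a union of fibres, so it contains points with $|w|$ arbitrarily large. Such points are not in $\Sigma_+$, and their images are not in $\Sigma_-$. There $\varphi$ is a local isomorphism, so the divisor is not contracted.
\end{proof}

\begin{remark}
For $k=1$ the cubic $T$ splits, and there are three singularity patterns. They may have different lengths, namely $4,4,2$ for the map of \cite{GJ}; see \cite{Z}. This is how a KHK map with $\dv f\ne0$ can have quadratic growth. For $k\ge2$ the three patterns are conjugate and must behave alike.
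\end{remark}

\section{Space of initial values of the polar map}\label{sec:space}

\subsection{Special solutions}
Suppose that every factor $v_j$ of $Q=v_0\cdots v_{k-1}$ is an eigenvector of $M(Q)$, with eigenvalue $\mu_j$. Extend $v_n$ and $\mu_n$ with period $k$, and put $\tau=\tr M(Q)$. Then \eqref{eq:red} reduces to $w_{n+1}=w_n-\mu_n$, and
\begin{equation}\label{eq:hit}
P_n\in\Sigma_+\iff w_n=\tau-\mu_n,\qquad P_n\in\Sigma_-\iff w_n=\mu_{n-1}-\tau.
\end{equation}
Call a point of $\Sigma_-$ \emph{escaping} if its forward orbit, including the point itself, avoids $\Sigma_+$.

\begin{lemma}\label{lem:escape}
An escaping point exists in each of the following cases.
\begin{enumerate}
\item[(i)] The factors of some $Q\in\Sy^k$ are eigenvectors of $M(Q)$, and $M(Q)$ has a double eigenvalue $\mu\ne0$.
\item[(ii)] For some $Q=a^pb^q\in\Sy^k$ with $p\ge q\ge1$ and $a\nparallel b$, the matrix $M(Q)\ne0$ has eigenvectors $a,b$, and their eigenvalues satisfy $\rho:=-\mu_b/\mu_a\notin[1,p/q]$.
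\item[(iii)] Some $U=v_0\cdots v_k$ satisfies $F(U)=0$ and $M(U/v_n)\neq0$ for all $n$, and the following holds. Let $u_n$ span the image of $M(U/v_n)$, with indices modulo $k+1$. Then $v_{n-1}\parallel u_n$ for some $n$, and $v_{n+1}\parallel u_n$ for no $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $w_n=-n\mu$ for $n\ge1$ and use \eqref{eq:hit}.

(ii) Let $i$ and $j$ count the letters $a$ and $b$ among $v_1,\dots,v_{n-1}$. First take $v_1v_2\ldots=a^pb^qa^pb^q\ldots$ and $w_1=-\mu_a$. Then $P_1\in\Sigma_-$ and $j\le i$. By \eqref{eq:hit}, $P_n\in\Sigma_+$ forces $\rho=(i+1)/(j+1)$ or $\rho=(i+2)/j$, so $\rho\in[1,\infty]$.

Next take $b^qa^pb^qa^p\ldots$ and $w_1=-\mu_b$. Again $P_1\in\Sigma_-$, and now $i\le jp/q$. Here $P_n\in\Sigma_+$ forces $\rho=(i+1)/(j+1)$ or $\rho=i/(j+2)$, so $\rho\in[0,p/q]$. Hence one of the two starting points escapes.

(iii) The sequence $v_n$ of period $k+1$ with $w_n\equiv0$ solves \eqref{eq:red}. The matrix $M_{n+1}=M(U/v_n)$ kills $v_n$, so it has rank one and the kernel of its adjugate is $\C u_n$. Thus $P_{n+1}\in\Sigma_+$ if and only if $v_{n+1}\parallel u_n$, and $P_{n+1}\in\Sigma_-$ if and only if $v_{n-1}\parallel u_n$.
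\end{proof}

\subsection{Hamiltonian fields}
Let $\dv f=0$. Then $H(Uu)=[F(U),u]$ is a well-defined linear form on $\Sy^{k+2}$, and the binary form $H(x^{k+2})$ has simple roots.

\begin{lemma}\label{lem:pair}
Let $p+q=k$ with $p>q\ge0$. There are $a\nparallel b$ such that $M(a^pb^q)$ has eigenvectors $a,b$ with eigenvalues $1,-1$.
\end{lemma}

\begin{proof}
Put $H_j=H(a^{k+2-j}b^j)$. Since $\tr M=0$ and $a$ can be rescaled, it suffices to find $a\nparallel b$ with $H_q=H_{q+2}=0\neq H_{q+1}$.

Let $\Gamma\subset\Pj^1\times\Pj^1$ be the curve $H_q=0$. Each component of $\Gamma$ meets the diagonal, necessarily at a root of $H$. In a chart centred at that root,
\[
H_j=c\bigl((k+2-j)z_a+jz_b\bigr)+O(|z|^2),\qquad c\ne0.
\]
So $\Gamma$ is smooth there, and $H_{q+2}/H_{q+1}\to2$ along $\Gamma$. In particular $\Gamma$ is reduced, and neither $H_{q+1}$ nor $H_{q+2}$ vanishes on a whole component.

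The projections of $\Gamma$ to $a$ and $b$ have degrees $q$ and $p+2$. So on some component these degrees satisfy $\delta_b>\delta_a$. On its normalisation, $H_{q+2}$ has $\delta_b-\delta_a$ more zeros than $H_{q+1}$. Hence $H_{q+2}/H_{q+1}$ vanishes at some point, which lies off the diagonal.

Near this point choose holomorphic lifts $a(t),b(t)$, and expand $\dot a,\dot b$ in the basis $a,b$. This writes $\dot H_{q+1}$ as a combination of $H_q=0$, $H_{q+1}$ and $H_{q+2}$ with holomorphic coefficients. So $\dot H_{q+1}/H_{q+1}$ is holomorphic, and $H_{q+1}\neq0$ at the point.
\end{proof}

\begin{proposition}\label{prop:ham}
Let $\dv f=0$ and $Z_1=\Sigma_-$. For $1\le j<N$, the map $\varphi$ is a local isomorphism at the generic point of $Z_j$, where $Z_{j+1}$ is the closure of $\varphi(Z_j)$. Moreover $Z_N=\Sigma_+$, $Z_j\ne\Sigma_+$ for $j<N$, and $Z_j\ne\Sigma_-$ for $1<j\le N$.
\end{proposition}

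\begin{proof}
We first follow one special orbit. By Lemma \ref{lem:pair}, we may take for $v_0,\dots,v_{k-1}$ the word $aa(ab)^{k/2-1}$ if $k$ is even, and $a(ab)^{(k-1)/2}$ if $k$ is odd. Start from $w_0=2$. Each letter $a$ lowers $w$ by $1$ and each letter $b$ raises it by $1$. The values $w_1,\dots,w_N$ are
\begin{align*}
&1,0,-1,0,-1,\dots,0,-1&&(k\text{ even}),\\
&1,0,1,\dots,0,1,\ 0,-1,\dots,0,-1&&(k\text{ odd, with }w_k=1),
\end{align*}
and $w_{N+1}=-2$. By \eqref{eq:hit}, for $1\le n\le N$ the point $P_n$ lies in $\Sigma_-$ only for $n=1$, and in $\Sigma_+$ only for $n=N$. So $\varphi$ is a local isomorphism at $P_1,\dots,P_{N-1}$. It remains to show that $Z_N\subset\Sigma_+$.

We need two identities. Put $b_n=[v_n,v_{n+1}]$. The symmetry of $H$ gives
\[
[F(v_n\cdots v_{n+k}),v_{n+k+1}]=[F(v_{n+1}\cdots v_{n+k+1}),v_n].
\]
Substituting \eqref{eq:red}, we obtain
\begin{equation}\label{eq:wb}
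w_nb_{n+k}=w_{n+2}b_n.
\end{equation}
Next, if $w_n=0$, then $(w_{n+1}+M_{n+1})v_n=0$ by \eqref{eq:two}. Since $M_{n+1}$ is traceless, also $\det(w_{n+1}-M_{n+1})=0$. Thus
\begin{equation}\label{eq:ww}
w_n=0\ \text{ and }\ P_{n+1}\notin\Sigma_+\quad\Longrightarrow\quad w_{n+2}=0.
\end{equation}

Now let $P_1$ be any point of $\Sigma_-$ close to the special one. Then $(w_1-M_1)v_k=0$ and $w_1-M_1\neq0$. Hence $w_2=0$, and $v_{k+1}$ lies in the kernel of $w_1-M_1$, so $b_k=0$. By \eqref{eq:ww}, $w_n=0$ for all even $n$ with $2\le n\le N-1$.

If $k$ is even, then $b_{N-1}=b_k=0$. If $k$ is odd, then $w_k\ne0$, and \eqref{eq:wb} gives $b_{N-1}=b_{2k}=0$. In both cases $(w_N+M_N)v_{N-1}=0$ and $v_N\parallel v_{N-1}$. Since $\adj(w_N-M_N)=w_N+M_N$, this means $P_N\in\Sigma_+$.
\end{proof}

The $Z_j$ are distinct, since only $Z_N$ equals $\Sigma_+$. Remove from $X$ the singular locus of $\bigcup_j Z_j$, which has codimension at least three, and blow up what remains of the $Z_j$. Call the result $\widetilde X$. By Lemma \ref{lem:cremona} and Proposition \ref{prop:ham}, $\varphi$ acts on valuations by
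\begin{equation}\label{eq:pattern}
E_+\to Z_1\to Z_2\to\dots\to Z_N\to E_-.
\end{equation}
So it permutes the prime divisors of $\widetilde X$. This proves statement (a).

\subsection{Fields with nonzero divergence}

\begin{proposition}\label{prop:non}
If there is no escaping point, then $\dv f=0$.
\end{proposition}

\begin{proof}
We assume that none of the cases of Lemma \ref{lem:escape} occurs.

\smallskip
\emph{Step 1: $k=2$.} Call $Q=u_1u_2$ \emph{proper} if $[u,M(Q)u]=\lambda[u,u_1][u,u_2]$ for some $\lambda$ and all $u$. This is an eigenvalue problem on $\Sy^2$, so a proper $Q$ exists. Its factors are eigenvectors of $M(Q)$. If they were parallel, $M(Q)$ would be invertible with a double eigenvalue, which is case (i). So they are independent, and since case (ii) does not occur, $\tr M(Q)=0$ for every proper $Q$.

Take a proper $Q=ab$ and use $a,b$ as a basis. Then
\[
F(a^2b)=\mu a,\quad F(ab^2)=-\mu b,\quad F(a^3)=\alpha a+\delta b,\quad F(b^3)=\gamma a+\varepsilon b.
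\]
Nondegeneracy gives $\gamma\delta\neq0$. For $Q=q_0a^2+q_1ab+q_2b^2$ we have $\tr M(Q)=\alpha q_0+\varepsilon q_2$, and $Q$ is proper when
\[
(\lambda+\mu)q_2=\delta q_0,\qquad(\lambda+\mu)q_0=-\gamma q_2,\qquad(\lambda-2\mu)q_1=\alpha q_0-\varepsilon q_2.
\]
Choose $\kappa$ with $\kappa^2=-\gamma\delta$ and $\kappa\ne3\mu$. There is a solution with $\lambda=\kappa-\mu$ and $(q_0,q_2)=(\kappa,\delta)$, so $\alpha\kappa+\varepsilon\delta=0$. But then $(q_0,q_1,q_2)=(-\kappa,0,\delta)$ is a solution with $\lambda=-\kappa-\mu$, so $-\alpha\kappa+\varepsilon\delta=0$. Hence $\alpha=\varepsilon=0$ and $\tr M\equiv0$.

\smallskip
\emph{Step 2: a dichotomy for $k\ge3$.} Since case (i) does not occur, the identity is not in the image of $M$. So the space
\[
\mathcal C=\{C\in\operatorname{End}V:\ \tr(CM(Q))=0\text{ for all }Q\}
\]
contains a matrix of nonzero trace. Every plane of $2\times2$ matrices contains a matrix of rank one. So either $\mathcal C$ is spanned by an invertible $C$ with $\tr C\ne0$, or $\mathcal C$ contains a matrix $c\otimes\ell$ of rank one.

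In the second case $\partial_c\ell(f)=0$, so $\ell(f(x))=t[c,x]^{k+1}$ for a constant $t$. Here $t\neq0$, since otherwise $f$ would have a nontrivial zero. Also $\ell(c)\ne0$, since otherwise $f(c)\parallel c$ and $\ell\circ Df(c)=0$. In suitable coordinates, therefore,
\begin{equation}\label{eq:power}
f=(\eta^{k+1},f_2).
\end{equation}

\smallskip
\emph{Step 3: $\mathcal C$ is spanned by an invertible $C$.} If $C$ is scalar, we are done. Suppose it is not; we show that case (iii) occurs. Since $\tr C\neq0$, the points of $\Pj^1$ not fixed by $C$ have orbits of a common size $r$, with $3\le r\le\infty$. The space $\mathcal K=\ker M$ has dimension $k-2$.

Fix a generic vector $v$. Let $L\subset\Sy^{k+1}$ consist of the multiples of $v\cdot Cv$ killed by $F$, so $\dim L\ge k-2$. Let $U\in L$ be generic.

\emph{Claim 1: $U$ is not of the form $uQ$ with $Q\in\mathcal K$.} The multiples of $v$ form a hyperplane in $\mathcal K$, and so do the multiples of $Cv$. Hence the products $uQ\in L$ with $u\parallel v$ or $u\parallel Cv$ fill two spaces of dimension $k-3$. In the remaining products, $Q$ lies in both hyperplanes. There is no such $Q\ne0$ if $k=3$. If the hyperplanes differ, these products form a cone of dimension at most $k-3$.

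It remains to exclude that $k\ge4$ and the hyperplanes coincide for generic $v$. An element of $\mathcal K$ can be given $k-3$ generic factors, and it would then be divisible by their whole $C$-orbits. So $r(k-3)\le k$, whence $k=4$ and $r\in\{3,4\}$. The moving factors of the pencil $\mathcal K$ then form a single orbit. Thus $\mathcal K=g\cdot\langle e_1^r,e_2^r\rangle$, where $e_1,e_2$ are the eigenvectors of $C$ and $g\in\Sy^{4-r}$.

If $r=4$, then $f(e_1)=0$. If $r=3$, consider $[CF(\,\cdot\,),\,\cdot\,]$, which is a linear form on $\Sy^6$ because $\tr CM\equiv0$. It kills the multiples of $ge_1^3$ and $ge_2^3$, hence all multiples of $g$, so $f(g)=0$. Both conclusions contradict nondegeneracy.

\emph{Claim 2: no eigenvector $e$ of $C$ is a multiple factor of $U$, and $U$ has a factor not parallel to $v$ or $Cv$.} If $e^2$ divides every element of $L$, then $L=v\cdot Cv\cdot e^2\,\Sy^{k-3}$ by dimension, so $F(v\cdot Cv\cdot e^{k-1})=0$. If $U$ has no further factor, then $F(v^i(Cv)^{k+1-i})=0$ for some $i$. Either identity, holding for generic $v$, holds for all $v$. Taking for $v$ an eigenvector of $C$ (the vector $e$ in the first case) gives a zero of $f$, which is impossible.

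By Claim 1, $M(U/u)\neq0$ for every factor $u$ of $U$. The matrix $CM(U/u)$ is traceless and kills $u$, so its image is $\C u$. Hence $M(U/u)$ has image $\C\,C^{-1}u$. For case (iii) we therefore need a cyclic order of the factors in which some $u$ is followed by $Cu$, and no $Cu$ is followed by $u$.

Split the distinct factors into maximal strings $u,Cu,\dots,C^mu$. List the strings one after another, keeping equal factors adjacent. The first requirement holds in the string containing $v$ and $Cv$. The second holds inside a string, because $r\ge3$ and no fixed point is repeated. It holds between different strings by maximality. From the end of a string to its own beginning it could fail only if $v,Cv$ were the sole string, which Claim 2 excludes. So case (iii) occurs, a contradiction.

\smallskip
\emph{Step 4: the form \eqref{eq:power}.} Let $a=(1,0)$ and $b=(0,1)$. For $Q\in\Sy^k$, let $\xi(Q)$ and $\eta(Q)$ be the products of the first and of the second coordinates of its factors. Then
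\[
M(Q)=\begin{pmatrix}0&\eta(Q)\\B(Q)&B'(Q)\end{pmatrix},\qquad B(Q)=F_2(aQ),\quad B'(Q)=F_2(bQ),
\]
and $B(a^k)=f_2(a)\ne0$. Suppose that the multilinear form $B$ is irreducible; we show again that case (iii) occurs.

Consider $U=aQ$ with $B(Q)=0$ and $\eta(Q)\neq0$, so that $F(U)=0$. The image of $M(U/a)$ is spanned by $(\eta(Q),B'(Q))$, which is not parallel to $b$. For a factor $u$ of $Q$, the image of $M(U/u)$ is $\C b$, unless $B((Q/u)\,\cdot\,)\equiv0$, in which case $M(U/u)=0$. Put $\phi=B(b\,\cdot\,)$, a symmetric form in $k-1\ge2$ vectors.

\emph{Suppose $\phi$ is irreducible.} Take $Q=bQ'$ with $Q'$ a generic zero of $\phi$. No factor of $Q'$ is parallel to $a$ or $b$. We have $B(Q'\,\cdot\,)\not\equiv0$, since otherwise $\phi$ would divide $B$. For a factor $u$ of $Q'$ we have $\phi((Q'/u)\,\cdot\,)\not\equiv0$, since $\phi$ cannot divide a nonzero form in fewer variables. So the order $a$, $b$, followed by the factors of $Q'$, satisfies (iii), with $v_1\parallel u_2$.

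\emph{Suppose $\phi$ is not irreducible.} Then $B(be\,\cdot\,)\equiv0$ for some vector $e\ne0$, so $M$ kills all multiples of $abe$. The forms $\eta,B,B'$ are linearly independent. Indeed, $\eta$ and $B$ are independent. A relation $B'=tB+t'\eta$, evaluated on multiples of $a$, would give $B((b-ta)\,\cdot\,)\equiv0$ and make $B$ a product. Hence $\ker M=abe\,\Sy^{k-3}$. The form $\xi$ vanishes on this kernel, so it is a combination of $\eta,B,B'$. It is not a multiple of $B$, because it is a product.

Take $v=(1,t)$ with $t$ generic. The restriction of $M$ to $v\Sy^{k-1}$ has a kernel of dimension $k-3$, so it has rank three. Thus some multiple $Q$ of $v$ has $(\eta,B,B')(Q)=(1,0,t)$. For generic $t$ we have $\xi(Q)\neq0$, so $b$ does not divide $Q$. Therefore $M(U/u)\ne0$ for all factors $u$ of $U=aQ$. Also $Q$ is not a power of $v$, because $B(v^k)\ne0$. Order the factors so that $v_0=a$, $v_1\nparallel v$ and $v_k=v$. Since $u_0\parallel v$ and all other $u_n$ are parallel to $b$, this satisfies (iii).

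\smallskip
\emph{Step 5: the remaining case.} By Step 4, $B$ is a product. So $f_2$ is a combination of $\eta^{k+1}$ and the $(k+1)$-st power of an independent linear form. After a linear change of coordinates,
\[
f=K\begin{pmatrix}\xi^{k+1}\\ \eta^{k+1}\end{pmatrix}
\]
for a constant matrix $K$. Nondegeneracy gives $K_{12}K_{21}\det K\ne0$. Put $\alpha=K_{22}/K_{12}$ and $\beta=K_{11}/K_{21}$, so that $\alpha\beta\ne1$. We must show that $\alpha=\beta=0$.

Let $p=\lceil k/2\rceil\ge2$ and $q=\lfloor k/2\rfloor$, so that $p/q\le2$. For $Q=(1,z)^p(1,z')^q$ we have $M(Q)=K\operatorname{diag}(1,z^pz'^q)$. Its eigendirections, counted with multiplicity, are $(1,z)$ and $(1,z')$ provided that
\[
z+z'=\alpha+\beta zz',\qquad K_{12}z^{p+1}z'^{\,q+1}=-K_{21}.
\]
Eliminating $z'=(\alpha-z)/(1-\beta z)$ gives
\begin{equation}\label{eq:z}
K_{12}\,z^{p+1}(\alpha-z)^{q+1}+K_{21}(1-\beta z)^{q+1}=0.
\end{equation}
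Each of the $k+2$ roots, counted with multiplicity, gives finite nonzero values of $z$ and $z'$. The eigenvalues are $K_{21}(\beta-1/z')$ and $K_{21}(\beta-1/z)$, so
\[
\rho-1=\frac{2\alpha\beta-\beta z-\alpha/z}{1-\alpha\beta}.
\]
Since cases (i) and (ii) do not occur, $0\le\rho-1\le1$ at every root.

The three highest coefficients of \eqref{eq:z} come from its first term, and the three lowest from its second. Hence $\sum z^j=(q+1)\alpha^j$ and $\sum z^{-j}=(q+1)\beta^j$ for $j=1,2$. With $\sigma=\alpha\beta/(1-\alpha\beta)$, this gives
\[
\sum(\rho-1)=2(p+1)\sigma,\qquad\sum(\rho-1)^2=2(k+2)\sigma+6(p+1)\sigma^2.
\]
The first identity shows that $\sigma\ge0$. The second sum cannot exceed the first, so $\sigma=0$. Then $\alpha\beta=0$ and $\rho=1$, so $\beta z+\alpha/z=0$. Therefore $\alpha=\beta=0$.
\end{proof}

Let $\dv f\ne0$. Every iterate of $\varphi$ is regular near an escaping point and maps it outside $\Sigma_+$. The same then holds at the generic point of the irreducible variety $\Sigma_-$. This proves statement (b).

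\subsection{Degrees and invariants}
Grade $\mathcal R=\C[v_0,\dots,v_{k-1},w_0]$ by the degrees in the $k$ vectors, giving $w_0$ multidegree $(1,\dots,1)$. Define recursively
\[
v_{n+k}=\adj(w_n-M_n)v_n/g_n,\qquad w_{n+1}=\det(w_n-M_n)/g_n,
\]
where $g_n$ is the greatest common divisor of the components of $\adj(w_n-M_n)v_n$. The components of $v_n$ are coprime. So \eqref{eq:two} shows that $w_{n+1}\in\mathcal R$, and that
\[
\adj(w_{n+1}+M_{n+1})v_{n+k}=g'_{n+1}v_n\quad\text{for some }g'_{n+1}\in\mathcal R.
\]
Setting $w_0=1$ recovers the initial data $x_j=v_j$. Hence $v_n$ has total degree $d_n$, and $w_n$ has total degree $D_n=d_n+\dots+d_{n+k-1}$. Comparing degrees gives
\begin{equation}\label{eq:deg}
\deg g_n=2D_n-D_{n+1},\qquad\deg g'_{n+1}=2D_{n+1}-D_n,\qquad D_0=k.
\end{equation}

The irreducible multihomogeneous elements of $\mathcal R$ correspond to the prime divisors $\Delta$ of $X$. The multiplicities of $\Delta$ in $g_n$ and $g_n'$ are the values of $\nu_n=\varphi^n_*\ord_\Delta$ on the ideals of $\Sigma_+$ and $\Sigma_-$, respectively.

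If $\dv f\neq0$, the centre of $\nu_n$ is a divisor or an iterated image of $\Sigma_-$. By (b) it is never contained in $\Sigma_+$. So every $g_n$ is constant and $D_n=2^nk$.

If $\dv f=0$, then $\nu_n$ is a prime divisor of $\widetilde X$. Thus $\Delta$ occurs in $g_n$ exactly when $\nu_n=\ord_{Z_N}$, and in $g_n'$ exactly when $\nu_n=\ord_{Z_1}$, each time with multiplicity one. By \eqref{eq:pattern}, $g_n$ is constant for $n<N$, and $g_{n+N}$ is a constant multiple of $g'_{n+1}$ for $n\ge0$. Now \eqref{eq:deg} gives $D_n=2^nk$ for $n\le N$, and
\[
D_{n+N+1}=2D_{n+N}-2D_{n+1}+D_n,\qquad n\ge0.
\]
Therefore
\begin{equation}\label{eq:D}
\sum_{n\ge0}D_ns^n=\frac{k(1+2s^N)}{\chi(s)},\qquad\chi(s)=1-2s+2s^N-s^{N+1}.
\end{equation}
In both cases \eqref{eq:gf} follows from $d_0=\dots=d_{k-1}=1$ and $d_{n+k}-d_n=D_{n+1}-D_n$.

To pass to $\Phi$, note that $x_n=c_nv_n$ with $c_0=\dots=c_{k-1}=1$ and $c_{n+k}=c_nw_n/w_{n+1}$. The components of $\Phi^n$ have the common denominator $w_1\cdots w_n$, and the slopes are ratios of these components. Hence
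\begin{equation}\label{eq:compare}
D_n/k\le\deg\Phi^n\le2(D_0+\dots+D_n).
\end{equation}
So the entropy is the exponential growth rate of $D_n$, which is $\log2$ if $\dv f\neq0$.

The series \eqref{eq:D} has positive coefficients, and its numerator is positive for $s>0$. By Pringsheim's theorem its radius of convergence is the smallest positive root of $\chi$, which is $1/\lambda_N$. For $N=3$ we have $\chi=(1-s)^3(1+s)$. For $N>3$ we have $\chi>0$ on $[0,\frac12]$, $\chi(1)=0$ and $\chi'(1)=N-3>0$, so $1<\lambda_N<2$. This proves statement (c).

Next, let $G/G'$ be a non-constant invariant of $\varphi$, with $G,G'\in\mathcal R$ coprime of multidegree $(\delta_0,\dots,\delta_{k-1})$. Substituting $(v_1,\dots,v_k;w_1)$ multiplies $G$ and $G'$ by the same polynomial $J$. Each prime factor of $J$ defines a divisor that $\varphi$ maps into $\{G=G'=0\}$, so this divisor is $E_+$. The reduced equation of $E_+$ is $g'_1$, of multidegree $(3,\dots,3)$. Hence $J$ has multidegree $(3m,\dots,3m)$ for some integer $m$.

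Since $v_k$ has multidegree $(2,1,\dots,1)$, comparing multidegrees gives
\[
\delta_j=\delta_{j-1}+(\delta_{k-1}-3m)\qquad\text{for all $j$ modulo $k$}.
\]
Summing over $j$ shows that every $\delta_j$ equals $3m$, so the degree is $3km$. If $\dv f=0$, then $I=b_0\cdots b_{k-1}/(w_0w_1)$ is invariant by \eqref{eq:wb}. It is non-constant and has degree at most $3k$. This proves statement (d) and completes the proof of Theorem \ref{thm:main}.

\begin{proof}[Proof of Corollary \ref{cor}]
The first assertion follows from (c), since for $k\ge2$ we have $N=3$ only when $k=2$. For the second, put $kh=\epsilon^k$ and replace $x_n$ by $x_n/\epsilon$. This gives an algebraic family of birational maps whose member at $\epsilon=0$ is the polar map of the leading part. The degree of the $n$-th iterate takes its generic value for all but finitely many $\epsilon$, and it can only drop under specialisation.
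\end{proof}

\section{Conclusion}\label{sec:conclusion}

For nondegenerate planar fields of degree at least three, the degree growth of the polar map depends only on $k$ and on whether the field is Hamiltonian. In particular, the non-Hamiltonian integrable map of \cite{GJ} has no nondegenerate counterpart of higher degree.

Hamiltonian fields give, in every dimension $k+1$, maps with a confined singularity and a rational invariant. For $k\ge3$ these maps have positive entropy. The polynomial $\chi$ is the one attached to a quadratic plane map with three singular orbits of length $N$ \cite{BK}. Formally setting $k=1$ and $N=3$ in \eqref{eq:D} returns Zander's series for cubic Hamiltonians \cite{Z}.

Three questions are not settled here. Degenerate fields are not covered, and for them $\Sigma_\pm$ can be reducible. Corollary \ref{cor} gives no information on inhomogeneous fields whose leading part is a quartic Hamiltonian field. Finally, \eqref{eq:compare} determines the entropy of $\Phi$, but the exact formula \eqref{eq:gf} concerns the slopes, and a closed formula for $\deg\Phi^n$ itself remains to be found.

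\end{document}
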